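# Adiabatic readout with two orthogonal cavity modes and the limit of microwave NV magnetometry

Claude

*Autonomous unpublished manuscript*

Ensembles of nitrogen-vacancy centers in diamond can be read out through a microwave cavity instead of optically, and a cavity with two orthogonal modes has recently been proposed to improve this readout. Here we show that the best-tuned version of that scheme can be surpassed by a factor that approaches at least $8/\pi\approx2.5$, and 3.6 when optical pumping dephases the spins as fast as it polarizes them. The method detects the circular combination of the two modes and uses a slow amplitude ramp to store the sign of each spin's detuning in a spin-locked magnetization. We also derive a quantum bound on every readout through the same cavity, including those that use pulses, squeezing, gain or feedback. The method attains this bound in the limit of a large, inhomogeneously broadened ensemble read out against thermal noise.

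## I. INTRODUCTION

Nitrogen-vacancy (NV) centers in diamond are widely used as magnetic field sensors, and their spin is usually measured through fluorescence [1]. A large ensemble can instead be measured through its effect on a microwave resonator [2,3]. In [4], this approach reached $580\ \mathrm{fT}/\sqrt{\mathrm{Hz}}$, and in [5] it was improved by operating a resonator with gain near a bistable transition.

Several proposals aim to go further. Kozodaev et al. [6] drive one mode of a dielectric cavity and detect an orthogonal one, and predict a fourfold advantage over single-mode transmission. Paper [7] adds a squeezed probe and finds that cavity losses leave it little benefit at low signal frequencies. In [8], a Ramsey sequence is followed by pulsed dispersive readout, and [9] studies the dispersive detection of spin noise. Each of these works optimizes a particular scheme.

General bounds are known for linear coupled-mode sensors [10], which do not saturate, and for noisy probes under unrestricted control and measurement [11,12]. Neither class is tailored to spins that saturate and can be reached only through a lossy, warm cavity.

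In this paper, we construct a readout that improves on the two-mode scheme and on Ramsey encoding, and we prove that it is asymptotically optimal. To our knowledge, the bound and its attainment are new. Several ingredients are not. The factor $\sqrt2$ from circular detection [13] and spin locking [14] are standard in magnetic resonance. Adiabatic passage is known to give signals shaped like the inhomogeneous line itself [15], and the exponential ramp is Demkov's model [16]. The proof of the bound uses the purification method [11,12] and a counting idea from mean-field theory [17].

## II. THE PROBLEM

As in [6], we treat one ground-state transition of the NV center as a two-level system and place $N$ centers in a uniform microwave field. A static field $B$ shifts every transition by $\delta=\gamma_eB$. The sensitivity $\eta$ is $\sqrt T$ times the standard deviation of a locally unbiased estimate of $B$ obtained in time $T$.

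Spin $j$ also has a static offset $\Delta_j$. The offsets follow a line shape $p(\Delta)$, and the experimenter may know all of them. Explicit formulas are given for a Lorentzian,

$$p(\Delta)=\frac{w}{\pi(w^2+\Delta^2)},\qquad w=1/T_2^*. \tag{1}$$

NV ensembles usually have $T_2\gg T_2^*$ [1]. We measure the difference between the actual offsets and the smooth line by

$$d(t)=\sup_{|f|\le t,\ |f'|\le 2t^2}\Big|\frac1N\sum_jf(\Delta_j)-\int pf\,d\Delta\Big|. \tag{2}$$

To estimate it for offsets drawn independently from (1), cover $|\Delta|\le w\sqrt N$ with bins of width $1/t$. In a bin of probability $P$, the empirical weight of any subinterval has standard deviation at most $\sqrt{P/N}$. Integration by parts then bounds the mean contribution of the bin by $3t\sqrt{P/N}$. The sum of $\sqrt P$ is at most $2(\pi wt)^{-1/2}+2(wt/\pi)^{1/2}\operatorname{arsinh}\sqrt N$, and the tails contribute at most $4t/(\pi\sqrt N)$. For $wt\ge1$ and $N\ge10^{10}$, this gives

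$$\mathbb E\,d(t)\le 2t\sqrt{wt/N}\,\ln N. \tag{3}$$

The proposed cycle has three stages and lasts $t_c=t_p+t_r+t_h$.

1. A laser pulse of duration $t_p$ resets the spins to polarization $m_0$.
2. With the laser off, a drive at the line center is slowly increased for a time $t_r$.
3. The drive is held constant for a time $t_h$, while the field radiated by the spins is recorded.

## III. THE HAMILTONIAN

In the rotating frame, with $\hbar=1$,

$$H=H_c(t)+\sum_j\frac{\Delta_j+\delta}{2}\sigma_z^j+\sum_{j,m}\big(g_ma_m\sigma_+^j+g_m^*a_m^\dagger\sigma_-^j\big). \tag{4}$$

Mode $a_m$ has an internal loss rate $\kappa_m$ into a bath with thermal occupation $\bar n$. We define

$$G^2=\sum_m\frac{|g_m|^2}{\kappa_m}. \tag{5}$$

For two equal orthogonal modes, $g_1=g$ and $g_2=ig$ [6], so $G^2=2g^2/\kappa$.

The term $H_c(t)$ is an arbitrary $\delta$-independent Hamiltonian of the modes and any auxiliary systems, such as lines, amplifiers, detectors and memories. A *readout* is a choice of $H_c(t)$, of the initial state of these systems, of a laser schedule, and of a final measurement on the modes and auxiliary systems. This includes squeezing, gain and adaptive feedback. The spins and the internal baths are not measured directly.

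The spins relax independently. In a classical field $\mathbf b=(\Omega_x,\Omega_y,\Delta)$, the Bloch vector obeys

$$\dot{\mathbf m}=\mathbf b\times\mathbf m-\Gamma_2\mathbf m_\perp-(\Gamma_1m_z-\Gamma_pm_0)\hat{\mathbf z}, \tag{6}$$

$$\Gamma_1=\frac1{T_1}+\Gamma_p(t),\qquad \Gamma_2=\frac1{T_1}+\Gamma_\varphi(t)+r\Gamma_p(t)\ge\frac1{T_2}. \tag{7}$$

Here $\Gamma_p$ is the pumping rate and $\Gamma_\varphi$ is the pure dephasing rate. Complete positivity of the pumping requires $r\ge1/2$, and $r\ge1$ if every pumping event destroys the coherence. The sign of $m_0$ is immaterial, and we take it positive. Initially the spins are uncorrelated with each other and with the cavity, and they share a Bloch vector of length at most $m_0$.

## IV. THE LANGEVIN EQUATION

With two equal orthogonal modes, the spins couple only to the circular mode $a=(a_1+ia_2)/\sqrt2$, with strength $g_c=\sqrt2g$. A quadrature hybrid on the two ports addresses this mode. For a port coupling rate $\kappa_e$,

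$$\dot a=-\frac{\kappa+\kappa_e}{2}a-ig_c\sum_j\sigma_-^j+\sqrt\kappa\,b_{th}+\sqrt{\kappa_e}\,b_{in},\qquad b_{out}=\sqrt{\kappa_e}\,a-b_{in}. \tag{8}$$

Put $X=a+a^\dagger$, $P=-i(a-a^\dagger)$ and $J_\alpha=\sum_j\sigma_\alpha^j$. The interaction becomes $g_c(XJ_x-PJ_y)/2$. We choose the mean input so that it produces a Rabi frequency $\Omega(t)$ along $x$.

Let $s$ be the noise of the input $P$ quadrature in units of vacuum noise. On times long compared with $1/(\kappa+\kappa_e)$, we can drop $\dot P$ in (8). The output $P$ quadrature is then proportional to $J_x$ plus white noise of density

$$S=\frac{2\bar n+1}{G^2}+\frac{s(\kappa_e-\kappa)^2}{4\kappa_eg_c^2}. \tag{9}$$

If $NG^2t_c\ll1$, the radiated and thermal fields have a negligible effect on the spins. Critical coupling then removes the second term in (9), even with a room-temperature line.

For arbitrary coupling, we use an idealized port. We let $\kappa_e\to\infty$ and squeeze the input so that $s=g_c^2/(k\kappa_e)$, with $k$ fixed and noise $1/s$ in the conjugate quadrature. The radiated field and the fluctuations of $P$ then vanish inside the cavity, while $X$ retains white noise of density $4k/g_c^2$. The port therefore performs a standard continuous measurement of $J_x$ [18]. The spin master equation acquires the dissipator $k\mathcal D[J_x]$, and the second term of (9) becomes $1/4k$.

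This dissipator is equivalent to a common white noise of density $4k$ in the Rabi frequency. For a given realization of that noise, the spins are independent. Since (6) is contractive, Itô's formula shows that each Bloch vector deviates from its average by at most $4kt_c$ in mean square. Hence $\operatorname{Var}J_x\le N+4kN^2t_c$.

Let $Y$ be the record averaged over the hold. By the quantum regression theorem, its variance is $S/t_h$ plus an average of symmetrized covariances of $J_x$, each bounded by the largest $\operatorname{Var}J_x$. Choosing $k=1/(4Nt_c)$, we obtain

$$\operatorname{Var}Y\le\frac{2\bar n+1}{G^2t_h}(1+3\zeta),\qquad \zeta=\frac{NG^2t_c}{2\bar n+1}. \tag{10}$$

This includes both projection noise and measurement back-action. The condition $\zeta\ll1$ means that thermal noise dominates them.

## V. THE ADIABATIC RAMP

Take $\Omega(t)=\Omega_0e^{t/\tau}$ for $-t_r\le t\le0$, followed by $\Omega=\Omega_0$ during the hold. Write $\Omega_s=\Omega_0e^{-t_r/\tau}$.

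First consider a ramp over the whole time axis, without relaxation. Put $z=\Omega\tau/2$ and $\xi=\Delta\tau/2$. The amplitudes in the $\sigma_z$ basis satisfy

$$iz\,\partial_zc_\uparrow=\xi c_\uparrow+zc_\downarrow,\qquad iz\,\partial_zc_\downarrow=zc_\uparrow-\xi c_\downarrow .$$

The solution that starts in $|\!\uparrow\rangle$ is expressed through Bessel functions:

$$c_\uparrow\propto\sqrt z\,\mathrm J_{-1/2-i\xi}(z),\qquad c_\downarrow\propto-i\sqrt z\,\mathrm J_{1/2-i\xi}(z). \tag{11}$$

At large $z$, $|c_\uparrow\pm c_\downarrow|\propto e^{\pm\pi\xi/2}$, so

$$m_x\to m_0\tanh(\pi\Delta\tau/2). \tag{12}$$

Thus spins above the drive frequency end along $+x$, and spins below it end along $-x$.

The real sequence differs from this one in four ways.

*Finite start.* The omitted pulse area is $\Omega_s\tau$, which changes $\mathbf m$ by at most $m_0\Omega_s\tau$.

*Finite end.* Let $E=\sqrt{\Omega^2+\Delta^2}$ and $\mathbf e=\mathbf b/E$. Precession gives $d(\mathbf m\cdot\mathbf e)/dt=f\dot m_y$ with $f=\Delta\Omega/(\tau E^3)$. For $\Omega\ge\Omega_0$, the function $|f|$ is unimodal, tends to zero, and is at most $|\Delta|/(\Omega_0^2\tau)$. Integrating by parts, we find that $\mathbf m\cdot\mathbf e$ at $t=0$ differs from (12) by at most $2m_0|\Delta|/(\Omega_0^2\tau)$.

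*Hold.* The conserved component $\mathbf m\cdot\mathbf e$ enters $m_x$ with weight $e_x$, where $1-e_x\le\Delta^2/(2\Omega_0^2+\Delta^2)\le|\Delta|/(2\sqrt2\,\Omega_0)$. The precessing component averages to at most $2m_0|\Delta|/(\Omega_0^2t_h)$.

*Relaxation.* In the dark $\Gamma_1\le\Gamma_2$, so by Duhamel's formula relaxation changes $\mathbf m$ by at most $m_0\int\Gamma_2dt$. The measurement adds at most $2kt_cm_0$. For $\Gamma_2=1/T_2$, the average error over the hold is at most $m_0\Lambda$, with $\Lambda=(t_r+t_h/2)/T_2+1/(2N)$.

The hold-averaged component $\bar m_x$ therefore satisfies

$$\Big|\frac{\bar m_x}{m_0}-\operatorname{sgn}\Delta\Big|\le1-\tanh\frac{\pi|\Delta|\tau}{2}+\Omega_s\tau+\frac{|\Delta|}{2\sqrt2\,\Omega_0}+\frac{2|\Delta|}{\Omega_0^2}\Big(\frac1\tau+\frac1{t_h}\Big)+\Lambda. \tag{13}$$

The signal slope is $\sum_j\partial_\Delta\bar m_x(\Delta_j)$. Differentiating (6) gives $|\partial_\Delta\mathbf m|\le m_0t_c$ and $|\partial_\Delta^2\mathbf m|\le m_0t_c^2$. The slope per spin thus equals $-\int p'\bar m_x\,d\Delta$ to within $m_0d(t_c)$.

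For the line (1), $-p'$ has the sign of $\Delta$, and

$$\int|p'|=2p(0)=\frac{2}{\pi w},\qquad \int|\Delta p'|=1,\qquad |p'|\le2p(0)\frac{|\Delta|}{w^2}.$$

Using also $\int_0^\infty x(1-\tanh x)\,dx=\pi^2/24$, we obtain

$$\partial_\delta\langle Y\rangle\ge2Nm_0p(0)(1-\ell), \tag{14}$$

$$\ell=\frac1{3w^2\tau^2}+\Omega_s\tau+\frac{0.6\,w}{\Omega_0}+\frac{\pi w}{\Omega_0^2}\Big(\frac1\tau+\frac1{t_h}\Big)+\Lambda+\frac\pi2w\,d(t_c). \tag{15}$$

## VI. THE SENSITIVITY

We express all sensitivities in units of

$$\eta_*=\frac{\sqrt\nu}{2\gamma_eGNm_0\,p(0)},\qquad \nu=\frac12\big(\sqrt{\bar n+1}+\sqrt{\bar n}\big)^2. \tag{16}$$

Here $(2\bar n+1)/\nu\approx1+1/(16\bar n^2)$, which is indistinguishable from 1 at room temperature. The optical reset makes successive cycles independent, so (10) and (14) give our first result. For $\ell<1$,

$$\boxed{\ \eta\le\eta_*\,\frac1{1-\ell}\sqrt{\frac{2\bar n+1}{\nu}\,\frac{t_c}{t_h}\,(1+3\zeta)}\ } \tag{17}$$

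When $wT_2\to\infty$ and $t_p/T_2\to0$, we can choose $w\tau\gg1$, $\Omega_0\gg w$, $\Omega_s\tau\ll1$ and $t_p,t_r\ll t_h\ll T_2$. If also $\bar n\gg1$, $\zeta\to0$ and $w\,d(t_c)\to0$, the right-hand side tends to $\eta_*$.

We now compare this with earlier schemes using the same sample and cavity. We give each of them an ideal receiver, no dead time, and the smallest noise allowed by (9), and we neglect the back-action of the spins.

In the continuous scheme of [6], the stationary solution of (6) is

$$(m_x,m_y)=m_0\frac{\Gamma_p}{\Gamma_1}\,\frac{\Omega\,(\Delta,-\Gamma_2)}{\Delta^2+\beta^2},\qquad \beta^2=\Gamma_2^2+\Omega^2\frac{\Gamma_2}{\Gamma_1}.$$

Averaging over (1) turns $\Delta/(\Delta^2+\beta^2)$ and $\beta/(\Delta^2+\beta^2)$ into the imaginary and real parts of $(\beta+w-i\delta)^{-1}$. At any detuning and power, the slope per spin is therefore at most

$$m_0\frac{\Gamma_p}{\Gamma_1}\frac{\Omega}{(\beta+w)^2}\le\frac{m_0}{4w}\sqrt{\frac{\Gamma_p}{\Gamma_2}}, \tag{18}$$

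where we used $(\beta+w)^2\ge4\beta w$ and $\Omega\le\beta\sqrt{\Gamma_1/\Gamma_2}$. Only one linear mode is detected, which replaces $G$ by $G/\sqrt2$. Hence

$$\eta_{\rm cw}\ge\frac{8\sqrt2}{\pi}\sqrt{\frac{\Gamma_2}{\Gamma_p}}\;\eta_*\ge\frac{8\sqrt{2r}}{\pi}\,\eta_*. \tag{19}$$

The last factor is $8/\pi\approx2.5$ for $r=1/2$ and 3.6 for $r=1$. Squeezing the probe [7] does not change it, because squeezing affects only the second term of (9), which we have already dropped.

A Ramsey sequence of duration $t$, as used in [8], stores $m_0\sin[(\Delta+\delta)t]$ in $m_z$. Its slope is at most $m_0te^{-wt}\le m_0/(ew)$. A readout that acts uniformly across the line can at best convert all of this into transverse magnetization. With one linear mode,

$$\eta_{\rm Ramsey}\ge\frac{2\sqrt2\,e}{\pi}\,\eta_*\approx2.4\,\eta_*. \tag{20}$$

Circular detection accounts for a factor $\sqrt2$ in (19) and (20). The rest comes from the ramp.

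For a finite example, take $N=9\times10^{13}$ and a frequency of 2.8 GHz from [6], and use its $Q=5000$ as the internal quality factor. Take $g/2\pi=0.019$ Hz from [8]. Assume 300 K, $m_0=1$, $T_2^*=1\ \mu$s and $T_2=500\ \mu$s, which requires a dilute sample. Then $\eta_*=74\ \mathrm{fT}\sqrt{\mathrm s}$.

Choose $\tau=3\ \mu$s, $\Omega_0=15w$, $\Omega_s\tau=0.02$, $t_p=20\ \mu$s and $t_h=100\ \mu$s. With the estimate (3), this gives $t_r=23\ \mu$s, $\ell\le0.27$ and $\zeta=0.023$. Equation (17) yields $\eta\le125\ \mathrm{fT}\sqrt{\mathrm s}$ including dead time, whereas (19) gives at least $265\ \mathrm{fT}\sqrt{\mathrm s}$ for $r=1$.

The value 0.15 pT in [6] is not directly comparable with these numbers. It omits thermal photons, and the coupling and linewidth behind it are not specified.

## VII. THE LIMIT

We now bound all readouts defined in Sec. III, with any number of modes and any line shape for which $\|p'\|_1=\int|p'|\,d\Delta$ is finite. We make no mean-field or weak-excitation approximation.

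*One spin in an arbitrary drive.* Let $\mathbf m(\Delta,t)$ solve (6), and write $\|\mathbf f\|_T^2=T^{-1}\int_0^T|\mathbf f_\perp|^2dt$. The drive only rotates vectors, so it drops out of every equation for a squared length.

On the sphere $|\mathbf m|=m_0$, the condition $r\ge1/2$ gives $d|\mathbf m|^2/dt\le-\Gamma_p(m_0-m_z)^2$. Thus $|\mathbf m|\le m_0$ at all times. If the rates are constant, we can also integrate $\tfrac12d|\mathbf m|^2/dt\le-\Gamma_2|\mathbf m_\perp|^2+\Gamma_pm_0^2/4$. Therefore $\|\mathbf m\|_T\le\mu$, where

$$\mu=m_0\ \ \text{in general},\qquad \mu=m_0\sqrt{\frac{\Gamma_p}{4\Gamma_2}+\frac1{2\Gamma_2T}}\ \ \text{for constant rates}. \tag{21}$$

The derivative $\mathbf v=\partial_\Delta\mathbf m$ starts at zero and obeys the homogeneous part of (6) with source $\hat{\mathbf z}\times\mathbf m$. Hence

$$\tfrac12\,d|\mathbf v|^2/dt\le|\mathbf v_\perp||\mathbf m_\perp|-|\mathbf v_\perp|^2/T_2 .$$

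Integration and the Cauchy–Schwarz inequality give $\|\mathbf v\|_T\le\mu T_2$. The next derivative has source $2\hat{\mathbf z}\times\mathbf v$, so $\|\partial_\Delta\mathbf v\|_T\le2\mu T_2^2$.

Now apply (2) to the scalar product of $\mathbf v_\perp$ with an arbitrary function of time of unit norm, and integrate by parts in $\Delta$. For every drive,

$$\Big\|\frac1N\sum_j\mathbf v(\Delta_j+\delta)\Big\|_T\le K\equiv\mu\min\big\{T_2,\ \|p'\|_1+d(T_2)\big\}. \tag{22}$$

*Purification.* Put $c=G^{-1}\sum_mg_ma_m$. This is a normalized linear combination of the operators $\sqrt{\kappa_m}\,a_m$. After a unitary mixing of jump operators, the internal losses therefore consist of $(\bar n+1)\mathcal D[c]+\bar n\mathcal D[c^\dagger]$ and other channels. We absorb the other channels into $H_c$, which can only help the observer. A second unitary mixing gives the jump operators

$$L_x=\frac{\sqrt{\bar n+1}\,c+\sqrt{\bar n}\,c^\dagger}{\sqrt2},\qquad L_y=i\,\frac{\sqrt{\bar n+1}\,c-\sqrt{\bar n}\,c^\dagger}{\sqrt2}.$$

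In terms of these, the interaction in (4) is

$$\lambda\sum_{\alpha=x,y}(L_\alpha+L_\alpha^\dagger)J_\alpha,\qquad \lambda=\frac{G}{2\sqrt\nu}. \tag{23}$$

No commutation relation for $c$ will be used, so the argument holds uniformly in any cutoff of the photon number.

We represent the relaxation of spin $j$ by interactions with fresh ancillas. The spin and its ancillas start in a pure state $|0_j\rangle$ and evolve under a local Hamiltonian $h_j(t)$, in which $\delta$ appears only as $\delta\sigma_z^j/2$. The $1/T_1$ terms are implemented by swapping the spin with a fresh maximally mixed qubit at Poisson times of rate $1/T_1$. The swap times are stored in a register whose amplitudes are the square roots of their probabilities.

With the observer's initial state also purified, the linear Itô equation [18]

$$d\psi=\sum_\alpha L_\alpha\psi\,dW_\alpha-\Big(iH+\frac12\sum_\alpha L_\alpha^\dagger L_\alpha\Big)\psi\,dt \tag{24}$$

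defines a purification of the observer's state. Here $H$ includes the $h_j$, and $W_x,W_y$ are independent Wiener processes. All scalar products below include the average over $W$.

*Change of frame.* Let $U=\bigotimes_jU_j$, where the unitary $U_j$ solves

$$dU_j=\Big(-i\lambda\sum_\alpha\sigma_\alpha^j\,dW_\alpha-\lambda^2dt-ih_j\,dt\Big)U_j,\qquad U_j(0)=1 .$$

This is the evolution of one spin in the classical drive $\Omega_\alpha=2\lambda\dot W_\alpha$, in the Stratonovich sense, so (22) applies to each realization of $W$.

Since $U$ does not act on the observer, $\phi=U^\dagger\psi$ is another purification of the same state. The quantum Fisher information of that state therefore satisfies $F\le4\|\phi'\|^2$ [11], where a prime denotes $\partial_\delta$ on states and operators.

Put $\tilde\sigma_\alpha^j=U_j^\dagger\sigma_\alpha^jU_j$ and $A_\alpha=\lambda\sum_j\tilde\sigma_\alpha^j$. Itô's rule and (23) give

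$$d\phi=\sum_\alpha(L_\alpha+iA_\alpha)\phi\,dW_\alpha-\Big[iH_c+\sum_\alpha\Big(iL_\alpha^\dagger A_\alpha+\frac12L_\alpha^\dagger L_\alpha+\frac12A_\alpha^2\Big)\Big]\phi\,dt. \tag{25}$$

Let $\phi_1$ and $\phi_2$ correspond to two values of $\delta$, and let $O$ be a fixed operator on the spins and their ancillas. In the Itô derivative of $\langle\phi_1|O|\phi_2\rangle$, all terms containing $H_c$ or $L_\alpha$ cancel:

$$\frac d{dt}\langle\phi_1|O|\phi_2\rangle=\sum_\alpha\Big\langle\phi_1\Big|A_{1\alpha}OA_{2\alpha}-\frac12A_{1\alpha}^2O-\frac12OA_{2\alpha}^2\Big|\phi_2\Big\rangle. \tag{26}$$

This cancellation is why the bound is independent of the readout. Taking $O=1$, differentiating once in each value of $\delta$, and setting the two values equal, we find

$$\frac d{dt}\|\phi'\|^2=\sum_\alpha\|A_\alpha'\phi\|^2+\operatorname{Re}\sum_\alpha\big\langle\phi'\big|[A_\alpha,A_\alpha']\phi\big\rangle. \tag{27}$$

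Let $\theta_j\le t$ be the time since the last swap of spin $j$, or $t$ if there has been none. Conjugation by that swap moves $\tilde\sigma_\alpha^j$ onto systems untouched by the earlier evolution. It therefore depends on $\delta$ only through the last interval, and $\|\tilde\sigma_\alpha^{j\,\prime}\|\le\theta_j$ for each value of the register.

The register commutes with $A_\alpha$, so by (26) its distribution is unchanged and $\langle\theta_j^2\rangle\le2T_1^2$. It follows that $\|\sum_\alpha[A_\alpha,A_\alpha']\phi\|\le4\sqrt2\,N\lambda^2T_1$. Integrating (27) from $\phi'(0)=0$ gives

$$\|\phi'(T)\|\le\Big(\int_0^T\sum_\alpha\|A_\alpha'\phi\|^2dt\Big)^{1/2}+2\sqrt2\,N\lambda^2T_1T. \tag{28}$$

*Counting disturbed spins.* Define $\Pi_j=1-|0_j\rangle\langle0_j|$ and $\mathcal N=\sum_j\Pi_j$. Suppose that Hermitian operators $Z_j$, each acting on spin $j$ and its ancillas, satisfy $\langle0_j|Z_j|0_j\rangle=0$, $\|Z_j|0_j\rangle\|\le z_0$ and $\|\Pi_jZ_j\Pi_j\|\le z_1$ for every $W$. Then

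$$\Big\|\sum_jZ_j\phi\Big\|\le2z_0\sqrt{N(\langle\mathcal N\rangle+1)}+z_1\|\mathcal N\phi\|. \tag{29}$$

To see this, write the sum as $Z_++Z_+^\dagger+\sum_j\Pi_jZ_j\Pi_j$, with $Z_+=\sum_j\Pi_jZ_j(1-\Pi_j)$. We have $\|Z_+^\dagger\phi\|\le z_0\sum_j\|\Pi_j\phi\|\le z_0\sqrt{N\langle\mathcal N\rangle}$. The inequality $[Z_+^\dagger,Z_+]\le Nz_0^2$ then bounds $\|Z_+\phi\|$. The last part commutes with $\mathcal N$ and lies between $\pm z_1\mathcal N$, which proves (29).

For equal values of $\delta$, the right-hand side of (26) is the mean of $\mathcal LO=-\frac12\sum_\alpha[A_\alpha,[A_\alpha,O]]$. The operator

$$\mathcal L\mathcal N=\lambda^2\sum_{j,\alpha}\big(\tilde\sigma_\alpha^j\Pi_j\tilde\sigma_\alpha^j-\Pi_j\big)$$

has norm at most $2N\lambda^2$. Hence $\langle\mathcal N\rangle\le x\equiv2N\lambda^2t$.

Next, $\mathcal L(\mathcal N^2)=\{\mathcal N,\mathcal L\mathcal N\}+\sum_\alpha(i[A_\alpha,\mathcal N])^2$. We apply (29) to $i[A_\alpha,\mathcal N]$ with $z_0=\lambda$ and $z_1=0$. For $u=\|\mathcal N\phi\|$, this gives $d(u^2)/dx\le2u+4(x+1)$. The function $2(x+1)$ satisfies the corresponding equality and starts above $u$. For $t\le T$, therefore,

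$$\langle\mathcal N\rangle+1\le N\varepsilon^2,\qquad \|\mathcal N\phi\|\le2N\varepsilon^2,\qquad \varepsilon^2\equiv\frac{G^2T}{2\nu}+\frac1N. \tag{30}$$

*The bound.* Split $\tilde\sigma_\alpha^{j\,\prime}=v_\alpha(\Delta_j+\delta)+Z_j$, where the first term is the mean in $|0_j\rangle$ and is the derivative that appears in (22).

The squared norm of $\phi$ at fixed $W$ is a martingale, so the whole time integral in (28) can be averaged with its value at $T$. By (22), the first term contributes at most $\lambda N\sqrt T\,K$ to (28).

For the second term, (29) applies with $z_0=\sqrt2\,T_1$ and $z_1=2T$. By (30), the two values of $\alpha$ together contribute at most $\lambda N\sqrt T\,(4\varepsilon T_1+4\sqrt2\,\varepsilon^2T)$. The last term of (28) is at most $\lambda N\sqrt T\cdot2\varepsilon T_1$.

Adding these contributions and using the quantum Cramér–Rao bound $\operatorname{Var}\hat\delta\ge1/F$ [19], we obtain our second result. Every readout satisfies

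$$\boxed{\ \eta\ge\frac{\sqrt\nu}{\gamma_eGN\,\big[K+6\varepsilon(T_1+\varepsilon T)\big]}\ } \tag{31}$$

For a line with a single peak, $\|p'\|_1=2p(0)$. As $d(T_2)$ and $\varepsilon$ tend to zero at fixed $T$, (31) gives $\eta\ge\eta_*$. Together with (17), this shows that the ramp is asymptotically optimal, including the numerical constant.

In the example of Sec. VI, with $T=1$ s and $T_1=5$ ms, $\varepsilon\approx10^{-6}$. The corrections from $\varepsilon$ and $d(T_2)$ are about 5% and 12% of $2p(0)$. The best possible sensitivity of that device therefore lies between 63 and $125\ \mathrm{fT}\sqrt{\mathrm s}$.

For constant rates and $\Gamma_pT\gg1$, the same limit of (21) and (31) gives

$$\eta\ge2\sqrt{\Gamma_2/\Gamma_p}\;\eta_*\ge\sqrt2\,\eta_*, \tag{32}$$

with a further factor $\sqrt2$ for a cavity that has only one of the two linear modes. This holds at any cooperativity. Spin refrigeration [4], bistability [5], squeezing [7] and feedback therefore cannot bring a continuously pumped sensor down to $\eta_*$.

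For a purely homogeneous line, as modeled in [6], $K=\mu T_2$. With constant pumping and $\Gamma_pT_1\gg1$, a resonant drive with $\Omega^2=\Gamma_1\Gamma_2$ already attains this slope. In that case, the only remaining gain over the best-tuned scheme of [6] is the factor $\sqrt2$ from circular detection.

## VIII. CONCLUSIONS

We have determined the best static-field sensitivity of cavity readout for a large, inhomogeneously broadened spin ensemble dominated by thermal noise. For a Lorentzian line at room temperature, it is

$$\eta_*=\frac{\pi}{2}\,\frac{\sqrt{2\bar n+1}}{\gamma_eGNm_0T_2^*}.$$

Pulsed pumping, an adiabatic ramp and detection of the circular mode approach this value. It is lower than the optimum of the continuous two-mode scheme by at least $8/\pi$, or 3.6 for $r=1$, and lower than that of single-mode Ramsey readout by at least 2.4.

These results are theoretical, and the full gain requires $T_2\gg T_2^*$ and fast repolarization. Attainment assumes an ideal receiver and, at strong coupling, the idealized port of Sec. IV. Source phase noise is not included, so in practice the carrier must be nulled. The bound remains valid for lines with several peaks and for $\zeta\gtrsim1$, but we have not shown that it is attained there. Direct spin–spin interactions are included only as local dephasing.

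## REFERENCES

[1] J. F. Barry et al., Rev. Mod. Phys. **92**, 015004 (2020).

[2] E. R. Eisenach et al., Nat. Commun. **12**, 1357 (2021).

[3] J. Ebel et al., Quantum Sci. Technol. **6**, 03LT01 (2021).

[4] H. Wang et al., *A spin-refrigerated cavity quantum electrodynamic sensor*, arXiv:2404.10628.

[5] H. Wang et al., *Exceptional sensitivity near the bistable transition point of a hybrid quantum system*, arXiv:2507.09691.

[6] A. M. Kozodaev et al., *Dispersive readout with two orthogonal modes of a dielectric cavity*, arXiv preprint (December 2025).

[7] A. M. Kozodaev et al., *Squeezing for dispersive readout of NV magnetometer*, arXiv:2608.09212.

[8] H. Wang et al., *Dispersive readout of cavity-coupled solid-state sensor with near-unity readout fidelity*, arXiv:2605.25152.

[9] M. Mamaev et al., *Detecting quantum noise of a solid-state spin ensemble with dispersive measurement*, arXiv:2602.03734.

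[10] H.-K. Lau and A. A. Clerk, Nat. Commun. **9**, 4320 (2018).

[11] B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[12] R. Demkowicz-Dobrzański, J. Czajkowski and P. Sekatski, Phys. Rev. X **7**, 041009 (2017).

[13] C.-N. Chen, D. I. Hoult and V. J. Sank, J. Magn. Reson. **54**, 324 (1983).

[14] A. G. Redfield, Phys. Rev. **98**, 1787 (1955).

[15] A. M. Portis, Phys. Rev. **100**, 1219 (1955).

[16] Yu. N. Demkov, Sov. Phys. JETP **18**, 138 (1964).

[17] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[18] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010).

[19] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
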